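# The optimal window for the confinement induced resonance in spin-orbit coupled cold atoms with Raman coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the confinement induced resonance of two spin-orbit coupled fermions at arbitrary Raman coupling $\Omega$, detuning $\delta$ and total momentum $K$. Let $\gamma$ be the spin-orbit strength and $E_b$ the dimer binding energy in the same waveguide without Raman beams ($\hbar=m=1$). For contact interactions we prove that every resonance obeys

$$\gamma^2<\sqrt{\Omega^2+(\delta+\gamma K)^2}-E_b<(8-4\sqrt2)\,\gamma^2 .$$

Both constants are optimal, and we find the exact range of resonance positions for each $E_b$. We also prove that the resonance is unique at fixed direction of the effective Zeeman field, and that at zero detuning the lowest dimer is at rest. The bounds extend to arbitrary transverse confinement and, with constants 0 and 4, to finite-range singlet potentials.

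*Introduction.—* A waveguide changes the collisions of cold atoms. When the s-wave scattering length $a_s$ is comparable to the transverse length $a_\perp$, the one dimensional coupling $g_{1D}$ diverges [1,2]. This is the confinement induced resonance (CIR). The associated dimers have been observed in $^{40}$K [3], and the theory has been extended to general transverse potentials [4].

Raman beams add spin-orbit coupling (SOC) and an effective Zeeman field [5]. Zhang, Song and Liu [6] derived $g_{1D}$ for this system at $K=\delta=0$ in an isotropic harmonic guide. They showed that its pole moves to $a_s/a_\perp\sim\sqrt{\hbar\omega_\perp/2\Omega}$ at large $\Omega$, and proposed to reach the CIR by raising $\Omega$. Zhang and Zhang [7] obtained the same coupling and a mode sum for the dimer energy.

Wang and Greene [8] analyzed the one dimensional thresholds. Wang, Guan and Blume [9] developed a numerical K-matrix theory that includes detuning, total momentum and finite range, and linked the scattering observables to bound states. They also used an approximate spin rotation in which the SOC shifts the singlet energy by a constant. In free space, Raman-induced resonances have been observed [10], and dimers of finite momentum have been calculated [11,12].

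These works give the resonance through implicit equations, asymptotics or numerical solution. To our knowledge, none gives a bound on its position that holds for all parameters. In this Letter we derive the best such bound. The method is to compare each transverse mode with the same mode without SOC, at a shifted energy.

*Two-body scattering.—* We set $\hbar=m=1$ and take $\gamma,\Omega>0$, with the SOC along the guide axis. At total momentum $K$, the free axial Hamiltonian of the pair is $K^2/4+k^2+M$, where

$$M=\gamma k(\sigma_2^x-\sigma_1^x)+\frac{\Omega}{2}(\sigma_1^z+\sigma_2^z)+\frac{\Delta}{2}(\sigma_1^x+\sigma_2^x),\qquad \Delta=\delta+\gamma K. \tag{1}$$

The effective Zeeman field has magnitude $B=\sqrt{\Omega^2+\Delta^2}$, and we define its angle by $\sin\phi=\Omega/B$. As in Ref. [6], the interaction acts only in the singlet $|s\rangle$.

Use the basis $|s\rangle$, $(\uparrow\uparrow-\downarrow\downarrow)/\sqrt2$, $(\uparrow\uparrow+\downarrow\downarrow)/\sqrt2$, $(\uparrow\downarrow+\downarrow\uparrow)/\sqrt2$. Then $M$ is tridiagonal, with zero diagonal and off-diagonal entries $2\gamma k,\Omega,\Delta$. Write the energy as $K^2/4-w$ and put $z=k^2+w$. Eliminating the triplets gives

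$$g=\langle s|(z+M)^{-1}|s\rangle=\frac1{z-Q}=\frac{z(z^2-B^2)}{P}, \tag{2}$$

$$Q=\frac{4\gamma^2k^2}{z}\left[1+\frac{\Omega^2}{z^2-B^2}\right],\qquad P=z^2(z^2-B^2)-4\gamma^2k^2(z^2-\Delta^2). \tag{3}$$

The one dimensional scattering problem depends on

$$I(w)=\int_{-\infty}^\infty\frac{dk}{2\pi}\,g,$$

which reduces to $I_0(w)=1/(2\sqrt w)$ without SOC.

The lowest branch is $k^2-\lambda(k)$, with $\lambda=\sum_\pm\sqrt{(\Delta/2\pm\gamma k)^2+\Omega^2/4}$. The continuum starts at $w_{\rm th}=\max_k(\lambda-k^2)$. Taking $k=0$ and $k=\gamma$ shows that $w_{\rm th}\ge B$ and $w_{\rm th}>\gamma^2$. For $z>B$, the conditions $z>\lambda$ and $z>Q$ are equivalent. The function $I$ is strictly decreasing for $w>w_{\rm th}$.

At $w=B$, the denominator $z-Q$ becomes

$$f(k)=z-4\gamma^2\frac{z^2-\Delta^2}{z(z+B)},\qquad z=B+k^2. \tag{4}$$

We define the *single-minimum regime* by $f(k)>0$ for all real $k$. It contains all $B>2\gamma^2$, and for $\Delta=0$ it is exactly $\Omega>2\gamma^2$.

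In this regime $w_{\rm th}=B$ and $I(B)$ is finite. Outside it, $z-Q$ at threshold is a smooth nonnegative function of $k$ with a real zero, so $I\to+\infty$ as $w\downarrow w_{\rm th}$. By Fatou's lemma, $I(B)$ also diverges as the parameters approach the edge of the regime.

We need four properties of $I$. Below, $\epsilon\ge0$ will be a transverse excitation energy.

First, $Q>4\gamma^2k^2/z$ for $k\neq0$. The corresponding propagator is

$$\frac{1}{z-4\gamma^2k^2/z}=\frac12\sum_\pm\frac1{(k\pm\gamma)^2+w-\gamma^2}.$$

Hence, for $w\ge w_{\rm th}$,

$$I(w+\epsilon)>I_0(w+\epsilon-\gamma^2). \tag{5}$$

Second, for $w\ge B$ and $k\neq0$ we have $z-B\ge k^2$ and $z(z+B)>2B^2$. Thus $Q<4\gamma^2k^2/z+d$, where $d=2\gamma^2\sin^2\phi$. If also $w>\gamma^2+d$, then

$$z-Q>(z-d)-\frac{4\gamma^2k^2}{z-d}>0.$$

The same integral as before gives

$$I(w+\epsilon)<I_0(w+\epsilon-\gamma^2-d). \tag{6}$$

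Third, we derive the sharp upper bound. Let $w\ge B$ and $w>2\gamma^2$, and evaluate $g$ at $W=w+\epsilon$, so that $z=k^2+W$. Equation (3) gives $Q\le4\gamma^2k^2z/(z^2-w^2)$, which is its value at $\Delta=0$, $\Omega=w$. It therefore suffices to treat that case. There

$$g=\frac1z+\frac{4\gamma^2k^2}{z(k^2+\kappa_1^2)(k^2+\kappa_2^2)},$$

with $\kappa_1\kappa_2=\sqrt{W^2-w^2}$ and $\kappa_1^2+\kappa_2^2=2W-4\gamma^2$. Define

$$\eta=\sqrt{1-w^2/W^2},\qquad \mu=1+\eta,\qquad \chi^2=2\mu-4\gamma^2/W,$$

so that $\kappa_1+\kappa_2=\chi\sqrt W$. For $a,b,c$ with positive real parts,

$$\int\frac{dk}{2\pi}\frac{k^2}{(k^2+a^2)(k^2+b^2)(k^2+c^2)}=\frac1{2(a+b)(a+c)(b+c)}.$$

Using this, and continuity at $\epsilon=0$, we find

$$I(W)=\frac1{2\sqrt W}\,\frac{\mu(2+\chi)}{\chi(\mu+\chi)}=I_0(W-S), \tag{7}$$

$$\frac S{\gamma^2}=\frac2\mu+\frac{2(2-\mu)}{\mu^2}\,h(\chi^2),\qquad h(x)=\frac{x}{(2+\sqrt x)^2}. \tag{8}$$

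The integral also appears, in another form, in Ref. [7]. Writing it as an energy shift $S$ allows a bound that is uniform in $\epsilon$.

Put $\xi^2=2-4\gamma^2/w$. Then

$$0\le\chi^2-\xi^2=2\eta+(2-\xi^2)\left(1-\sqrt{1-\eta^2}\right)\le2\eta\mu .$$

Since $h'(x)=2/(2+\sqrt x)^3\le1/4$, it follows that $h(\chi^2)\le h(\xi^2)+\eta\mu/2$. Equation (8) now gives $S/\gamma^2\le2-\eta+2h(\xi^2)$. Therefore

$$I(w+\epsilon)\le I_0\big(w+\epsilon-\beta(w)\gamma^2\big),\qquad \beta(w)=2+\frac{2\xi^2}{(2+\xi)^2}. \tag{9}$$

The inequality is strict for $\epsilon>0$. It is an equality for $\epsilon=0$, $\Delta=0$, $\Omega=w$. As $w$ runs from $2\gamma^2$ to infinity, $\beta$ increases from $2$ to $8-4\sqrt2\approx2.343$.

Fourth, $I(B+\epsilon)$ is monotone in the field. With $w=B+\epsilon$ and $v=k^2+\epsilon$, we have $z=B+v$ and

$$Q=\frac{4\gamma^2k^2}{B+v}\left[1+\frac{\Omega^2}{v(2B+v)}\right]
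=4\gamma^2k^2\left[\frac{\cos^2\phi}{B+v}+\frac{\sin^2\phi}{2v}+\frac{\sin^2\phi}{2(2B+v)}\right]. \tag{10}$$

The first form decreases with $B$ at fixed $\Omega$, and the second decreases with $B$ at fixed $\phi$. Along either path $z-Q$ increases strictly. The single-minimum regime is therefore preserved, and within it $I(B+\epsilon)$ decreases strictly.

The same conclusion holds at fixed $\Delta$ when $B\ge4\gamma^2$, because

$$\frac{\partial Q}{\partial B}\bigg|_{\Delta}=4\gamma^2\frac{k^2}{v}\,\frac{\Delta^2(3z+B)-z^2(z-B)}{z^2(z+B)^2}\le\frac{4\gamma^2\Delta^2}{B^3}<1. \tag{11}$$

*The confinement induced resonance.—* We now add a harmonic guide, possibly anisotropic, and the singlet pseudopotential $4\pi a_s\delta(\mathbf r)\partial_r(r\,\cdot)$. The transverse center of mass separates and is kept in its ground state. Let $\epsilon_n$ be the transverse relative energies, measured from the lowest one, and let $u_n=|\varphi_n(0)|^2$ be the densities of these modes at contact. In an isotropic guide,

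$$\epsilon_n=2n\omega_\perp,\qquad u_n=\frac1{\pi a_\perp^2},\qquad a_\perp=\sqrt{2/\omega_\perp}.$$

The inverse T matrix is $D=1/(4\pi a_s)-G_{\rm reg}$, where $G_{\rm reg}$ is the regular part of the singlet Green function at $\mathbf r=0$. Without Raman beams, $D$ has exactly one zero, $w=E_b>0$. For an isotropic guide this bare binding energy solves $a_\perp/a_s=-\zeta(1/2,E_b/2\omega_\perp)$ [2].

Subtracting the bare equation eliminates $a_s$:

$$D(w)=\sum_nu_n\big[I(w+\epsilon_n)-I_0(E_b+\epsilon_n)\big]. \tag{12}$$

The two Green functions differ by $O(|\mathbf k|^{-4})$ at large three dimensional momentum. Their difference is thus continuous at $\mathbf r=0$, and the sum converges absolutely.

The function $D$ decreases strictly, and by Eq. (9) it is negative for large $w$. There is therefore at most one dimer. It always exists outside the single-minimum regime. Inside that regime it exists exactly when $D(B)>0$.

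To identify the resonance, we expand about the threshold in the single-minimum regime. The lowest branch is $-B+\nu k^2+O(k^4)$, where

$$\nu=f(0)/B=1-2\gamma^2\Omega^2/B^3>0.$$

At $w=B$ we have $P=k^2z(z+B)f(k)$. As a polynomial in $k^2$, it has a simple root at zero and no positive root. At $w=B+\epsilon$ the root at zero moves to $-\epsilon/\nu+O(\epsilon^2)$, and near it $g\simeq(k^2+\epsilon)/[B(\nu k^2+\epsilon)]$. Its residue is $\sqrt\epsilon$ times an analytic function, while the other roots contribute analytically. Hence

$$I(B+\epsilon)=I(B)-\frac{1-\nu}{2B\nu}\sqrt{\frac\epsilon\nu}+O(\epsilon).$$

Just above threshold only one channel is open. Its spin state at $k=0$ is a polarized triplet, so the scattering is odd-wave. The phase shift obeys $e^{2i\theta}=D^*/D$. Continuing $\sqrt{\epsilon/\nu}\to-ik$ gives $k\cot\theta=-1/a_o+O(k^2)$, with

$$a_o=\frac{\alpha}{4\pi D(B)}=\frac{\alpha}{1/a_s-1/a_c},\qquad \alpha=\frac{4\pi u_0\gamma^2\Omega^2}{B(B^3-2\gamma^2\Omega^2)}. \tag{13}$$

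The second equality defines the resonant scattering length $a_c$, and $\alpha$ measures the width. We call $D(B)=0$ the resonance. There $a_o$ diverges and the dimer meets the continuum.

This point differs from the pole of the coupling in Refs. [6,7], which is defined by $D=u_0[1/g_{1D}+I(w)]$. At that pole $D(B)=u_0I(B)>0$, so $a_o$ is finite. In an isotropic guide $u_0/g_{1D}=D(w+2\omega_\perp)$. Both points thus correspond to zeros of $D$, and the following bounds cover both.

Define $B_+>2\gamma^2$ by

$$E_b=B_+-\beta(B_+)\gamma^2=B_+\frac{\xi^2(1+\xi)^2}{(2+\xi)^2},\qquad \xi^2=2-\frac{4\gamma^2}{B_+}. \tag{14}$$

The right side increases from $0$ to $\infty$, so $B_+$ is unique. By Eq. (7), it is the resonance position of the strictly one dimensional contact model with $\Delta=0$ and the same $E_b$.

If $w_{\rm th}\le w\le E_b+\gamma^2$, Eq. (5) makes every term of Eq. (12) positive. If $w\ge B_+$ and $w\ge B$, Eq. (9) makes every term nonpositive and the excited terms negative. Equation (6) likewise excludes zeros with $w\ge E_b+\gamma^2+d$. Every zero of $D$ therefore satisfies

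$$\boxed{\;E_b+\gamma^2<w<B_+<E_b+(8-4\sqrt2)\gamma^2,\qquad w<E_b+\gamma^2(1+2\sin^2\phi).\;} \tag{15}$$

Equation (15) is our main result. It has three readings:

- With $w=B$, it bounds the resonance.
- With $w=K^2/4-E$, it bounds the dimer energy $E$ at every momentum.
- With $w=w_{\rm th}+2\omega_\perp$, it bounds the threshold pole of $g_{1D}$ in an isotropic guide.

For an isotropic guide and $B>2\gamma^2$, the first reading gives

$$-\zeta\!\left(\frac12,\frac{B-\beta(B)\gamma^2}{2\omega_\perp}\right)<\frac{a_\perp}{a_c}<-\zeta\!\left(\frac12,\frac{B-\gamma^2}{2\omega_\perp}\right). \tag{16}$$

The large-$\Omega$ law of Ref. [6] follows from $-\zeta(1/2,x)\sim2\sqrt x$. For $\Omega\to0$ at $\Delta=0$, the third reading gives $E_b=2\omega_\perp$, which is the usual CIR [2].

The window cannot be narrowed: for given $\gamma$ and $E_b$, *every $B$ in $(E_b+\gamma^2,B_+)$ is a resonance for some isotropic guide and some $\phi$.* To prove this, fix such a $B$ and first take $\phi=\pi/2$.

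If $B\le2\gamma^2$, this point is outside the single-minimum regime. If $B>2\gamma^2$, equality in Eq. (9) shows that the $n=0$ term of $D(B)/u_0$ is

$$I_0\big(B-\beta(B)\gamma^2\big)-I_0(E_b)>0,$$

independently of $\omega_\perp$. By Eq. (5), the other terms sum to at least $-O(\omega_\perp^{-3/2})$. Thus $D(B)>0$ in a sufficiently tight guide, with $a_s$ chosen to give the prescribed $E_b$.

For small $\phi$, Eq. (6) and its derivation place the system in the single-minimum regime with $D(B)<0$. In that regime $D(B)$ is continuous in $\phi$, and it tends to $+\infty$ at the edge. It must therefore vanish at some intermediate angle, which proves the claim. Since $\beta(B_+)\to8-4\sqrt2$ as $E_b/\gamma^2\to\infty$, both constants in Eq. (15) are optimal.

The resonance is also unique along natural sweeps. At fixed $\phi$, small $B$ has $f(0)<0$ and lies outside the single-minimum regime. As $B$ grows, the system enters the regime once. By Eq. (10), $D(B)$ then decreases strictly from $+\infty$ to negative values. In particular, at $\Delta=0$ each nonzero $a_s$, of either sign, has exactly one resonant Raman coupling.

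For a sweep of $\Omega$ at fixed $\Delta\neq0$, Eqs. (11) and (15) allow at most one resonance when $E_b\ge3\gamma^2$. We have not proved uniqueness for this sweep at smaller $E_b$, although Eq. (15) still confines all its resonances.

*The moving pairs.—* At fixed $\Omega$, Eq. (10) shows that $D(B)$ decreases strictly with $|\Delta|$. If there is no dimer at $\Delta=0$, there is none at any momentum. Otherwise the dimer exists on a single interval,

$$|\delta+\gamma K|<\Delta_c,\qquad E_b+\gamma^2<\sqrt{\Omega^2+\Delta_c^2}<B_+, \tag{17}$$

with a resonance at each end.

Detuning is known to move the dimer minimum to finite momentum [11]. At $\delta=0$, symmetry makes $K=0$ a stationary point. That alone does not make it the minimum, since for $\Omega<2\gamma^2$ the continuum has three degenerate minima in $K$. We now show that it is the minimum for all parameters.

Let $\delta=0$ and suppose that a dimer exists at some momentum. Then one exists at $K=0$, with energy $-w_0$. For $K\ne0$ put $q=K/2$ and $p^2=k^2+q^2$. Evaluate $g$ at $w=w_0+q^2+\epsilon$, so that $z=p^2+w_0+\epsilon$.

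Because the $K=0$ dimer is bound,

$$R(p)=z^2-\Omega^2-4\gamma^2p^2>0$$

for all $p$. Using $\Delta=2\gamma q$, we have $\lambda^2\le B^2+4\gamma^2k^2=z^2-R$. The energy considered is therefore below the continuum at momentum $K$. Moreover $P=z^2R+4\gamma^2k^2\Delta^2$, so

$$g=\frac1z+\frac{4\gamma^2k^2(z^2-\Delta^2)}{zP}\le\frac1z+\frac{4\gamma^2k^2}{zR}, \tag{18}$$

with equality at $K=0$.

The integral of $1/z$ is strictly smaller than at $K=0$. In the last term, $zR$ depends only on $p$. For $k>0$ we have $k^2dk=kp\,dp\le p^2dp$, and the range of $p$ shrinks to $p>|q|$. This integral is therefore smaller as well.

Summing over modes gives $D_K(w_0+q^2)<D_{K=0}(w_0)=0$. A dimer at momentum $K$ thus has $w<w_0+q^2$, or

$$E(K)>E(0)\qquad(K\neq0,\ \delta=0). \tag{19}$$

*Other confinements and finite range.—* Equations (5), (6) and (9) hold for every $\epsilon\ge0$, so the harmonic spectrum is not essential. Consider any spin-independent confining potential that is bounded below. Let its one-body modes be $\varphi_i(\boldsymbol\rho)$, with excitation energies $e_i\ge0$.

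The transverse center of mass no longer separates, and $D$ becomes an operator on functions of the contact point $\boldsymbol\rho$ [4]. With $\hat D_0$ the operator without Raman beams, the subtraction used in Eq. (12) gives, for any $w'>0$,

$$\hat D(w)-\hat D_0(w')=\sum_{ij}\big[I(w+e_i+e_j)-I_0(w'+e_i+e_j)\big]\,|ij\rangle\langle ij|,$$

where $\langle\boldsymbol\rho|ij\rangle=\varphi_i(\boldsymbol\rho)\varphi_j(\boldsymbol\rho)$. Each $|ij\rangle\langle ij|$ is positive, so

$$\hat D_0(w-\gamma^2)\le\hat D(w)\le\hat D_0\big(w-\beta(w)\gamma^2\big). \tag{20}$$

The upper bound requires $w>2\gamma^2$, and Eq. (6) gives a similar one.

The $\ell$th dimer lies where the $\ell$th largest eigenvalue of $\hat D(w)$ vanishes, and these eigenvalues decrease with $w$. By the min-max principle, this dimer and its resonance obey Eq. (15) with non-strict inequalities. Here $E_b$ is the binding energy of the $\ell$th bare dimer, when that state exists.

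If one or both transverse directions are free, the sum in Eq. (12) becomes an integral. The same bounds then apply in quasi-two and three dimensions whenever a bare dimer exists.

Finally, replace the pseudopotential by any bounded short-range potential $V(\mathbf r)|s\rangle\langle s|$. For $w>w_{\rm th}$ the triplet block of the Hamiltonian minus the energy is positive. The number of levels below $K^2/4-w$ therefore equals the number of negative eigenvalues of its Schur complement,

$$k^2+H_\perp+V+w-\hat Q .$$

Here $H_\perp\ge0$ is the transverse Hamiltonian, and $\hat Q$ is Eq. (3) with $z=k^2+H_\perp+w$. Since $z-B\ge k^2$, we have $0\le Q\le4\gamma^2z/(z+B)<4\gamma^2$. The min-max principle gives, level by level,

$$E_b\le w\le E_b+4\gamma^2, \tag{21}$$

where $E_b=0$ if the corresponding bare level does not exist. This includes the singlet model studied numerically in Ref. [9]. We do not claim that these two constants are optimal.

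*The experimental realizations.—* The only interaction parameter in Eqs. (15) and (21) is $E_b$, which can be measured by radio-frequency spectroscopy with the Raman beams off [3]. Take the $^{40}$K parameters of Ref. [6]: $\gamma^2\simeq\omega_\perp=2\pi\times17$ kHz, $a_\perp=172$ nm and $a_s=9$ nm.

The contact model gives $E_b/2\pi\approx3.1$ MHz. At $\Delta=0$, Eq. (15) places the resonance between 17 and 40 kHz above $E_b/2\pi$. For a finite-range singlet potential, Eq. (21) places it at most 68 kHz above the measured value.

This resonance is very narrow: Eq. (13) gives $\alpha\approx6\times10^{-5}$. At the pole of $g_{1D}$, the scattering length is only $a_o\simeq2\gamma^2\Omega^{-3/2}\approx0.1$ nm. Tuning to that pole therefore does not give strong scattering at threshold.

A broader resonance is available with attractive interactions. For every $a_s<0$, the bare equation gives $E_b<0.61\,\omega_\perp$. With the same trap and beams, the unique resonance at $\Delta=0$ then lies in

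$$34\ {\rm kHz}<\Omega/2\pi<51\ {\rm kHz}.$$

Equation (13) gives $\alpha>0.6$ throughout this range. The width in $1/a_s$ is thus about four orders of magnitude larger, at roughly one sixtieth of the Raman coupling or less. In $^{40}$K this requires tuning $a_s$ to the attractive side magnetically.

*Conclusion.—* We have determined the exact range of the Raman-induced CIR for given SOC strength and bare binding energy. The effective Zeeman field at resonance exceeds $E_b$ by between $\gamma^2$ and $(8-4\sqrt2)\gamma^2$, whatever the scattering length, confinement, detuning and total momentum. The lower end of the range is approached at vanishing Raman coupling, and the upper end in a strictly one dimensional guide. Dimers occupy a single momentum interval, and at zero detuning the lowest one is at rest. Raman momentum transverse to the guide and interactions in the triplet channels lie outside the present treatment.
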